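# The infimum of fractional Brownian storage beyond the Pickands scale: exact asymptotics and a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be the stationary storage process with fractional Brownian input and service rate $c$. Exact asymptotics of $\mathbb P(\inf_{[0,T]}Q>u)$ were known for $T=O(u^{2-1/H})$. For $H>1/2$ we obtain them for all longer horizons up to $T=\theta_cu/c+O(u^H)$, where $\theta_c$ is an explicitly characterised constant. This threshold is sharp: beyond it a stretched-exponential factor appears. We determine that factor to leading order in the exponent for all $H\ne1/2$ and all horizons proportional to $u$.

## 1. Introduction

### 1.1 Known results

Let $B$ be a two-sided standard fractional Brownian motion (fBm) with Hurst index $H$. Put $\alpha=2H$, fix $c>0$, and let
$$Q(t)=\sup_{s\le t}\big(B(t)-B(s)-c(t-s)\big),\qquad P(u,T)=\mathbb P\Big(\inf_{[0,T]}Q>u\Big).$$
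We let $u\to\infty$, with $T=T(u)$, and use the variables
$$n=c^Hu^{1-H},\qquad \theta=cT/u,\qquad N=n\theta^H=c^{2H}\big(T/u^{2-1/H}\big)^H .$$
Write $\Psi$ for the standard normal tail and $\mathcal H$ for the Pickands constant of $B$. The function $\phi_0(s)=(1+s)^2/(2s^\alpha)$ is minimal at $s_0=H/(1-H)$. Put $w_0=(1+s_0)/s_0^\alpha$. Hüsler and Piterbarg [1] proved
$$\mathbb P(Q(0)>u)\sim\frac{\mathcal H\,(w_0^2/2)^{1/\alpha}}{w_0s_0^H\sqrt{\phi_0''(s_0)}}\;n^{1/H-2}e^{-n^2\phi_0(s_0)}.\tag{1}$$

The best results on the infimum known to me are the following.

* Dębicki and Kosiński [2] proved the strong Piterbarg property: $P(u,T)\sim\mathbb P(Q(0)>u)$ if $H>1/2$ and $N\to0$.
* Dębicki and Liu [3], for a wider class of inputs, treated bounded $N$. If $(w_0N/\sqrt2)^{1/H}\to\ell<\infty$, then $P(u,T)\sim\mathcal G(\ell)\,\mathbb P(Q(0)>u)$, where $\mathcal G(\ell)=\mathbb E\inf_{[0,\ell]}e^{\sqrt2B(t)-t^\alpha}$. Sojourn times on the same scale are treated in [4].
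* Dębicki, Hashorva and Novikov [5] proved $\mathcal G(\ell)\sim2\Psi(\ell^H/\sqrt2)$ as $\ell\to\infty$, for $H>1/2$. For the queue this gives only an iterated limit.
* For $T$ proportional to $u$, the leading logarithmic asymptotics of $\mathbb P(Q(0)>u,Q(T)>u)$ are in [6].
* For fBm itself, with $H<1/2$ and $0<a<b$, the second term of $\log\mathbb P(\inf_{[a,b]}B>n)$ lies between $-D_+n^{1/(1+H)}$ and $-D_-n^{1/(1+H)}$ for some $D_\pm>0$ ([7], building on [8]).

### 1.2 New results

For $s>0$, $t\in[0,\theta]$ and a finite positive measure $\mu$ on $[0,\theta]$, put
$$Z_s(t)=B(t)-B(-s),\qquad b_s(t)=1+s+t,\qquad F(s,\mu)=\int b_s\,d\mu-\tfrac12\operatorname{Var}\int Z_s\,d\mu .$$
Let $\phi_A(s)$ be the maximum of $F(s,\cdot)$ over measures on $A$. Write
$$\phi=\phi_{[0,\theta]},\qquad\phi_2=\phi_{\{0,\theta\}},\qquad I(\theta)=\min\phi,\qquad I_2(\theta)=\min\phi_2 .$$

Let $\Sigma(s)$ be the covariance matrix of $(Z_s(0),Z_s(\theta))$, and set
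$$\mathbf b=(1+s,\,1+s+\theta)^\top,\qquad \mathbf w=(w_1,w_2)^\top=\Sigma^{-1}\mathbf b,\qquad q(s)=\tfrac12\mathbf b^\top\Sigma^{-1}\mathbf b .$$
For $H>1/2$ we show that $\phi_2$ has a unique minimiser $s_*$. Near it, $w_1,w_2>0$ and $\phi_2$ equals the elementary function $q$; also $q''(s_*)>0$. Evaluating everything at $s_*$, define
$$\mathcal A(\theta)=\frac{\mathcal H\,\big((w_1+w_2)^2/2\big)^{1/\alpha}}{w_1w_2\sqrt{2\pi\,q''\det\Sigma}} .$$
The constant $\theta_c=\theta_c(H)\in(0,\infty)$ is defined in Lemma 8 by a tangency condition for an elementary function.

**Theorem 1.** Let $H>1/2$. There is $\kappa=\kappa(H)>0$ such that, whenever $N\to\infty$ and $\limsup n(\theta-\theta_c)<\infty$,
$$P(u,T)\sim\Psi\big(\kappa n(\theta-\theta_c)\big)\,\mathcal A(\theta)\,n^{1/H-3}e^{-n^2I_2(\theta)} .$$

The first factor tends to $1$ if $\limsup\theta<\theta_c$, and it equals $1/2$ at $\theta=\theta_c$. Together with [3], Theorem 1 covers every horizon $T\le\theta_cu/c+O(u^H)$.

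**Corollary 2.** Let $H>1/2$ and $N\to\infty$.

(a) If $T=O(u^H)$, then
$$\frac{P(u,T)}{\mathbb P(Q(0)>u)}\sim2\Psi\Big(\frac{w_0N}2\Big)\exp\Big(\frac{\alpha(\alpha-1)}{16}w_0^2s_0^{\alpha-2}n^2\theta^2\Big).$$
Thus the formula suggested by [3] and [5] holds for $T=o(u^H)$ and fails at order $u^H$.

(b) If $T=o(u)$, then $P(u,T)\sim\mathbb P(Q(0)>u,\,Q(T)>u)$.

Put $p=1/(1+H)$. By the *density* of a measure we mean the density of its absolutely continuous part. The constant $K_H\in(0,\infty)$ below depends only on $H$ and is defined in (18).

**Theorem 3.** Let $H\ne1/2$, fix $\theta>0$, and let $T=\theta u/c$. Then $\phi$ has a unique minimiser $s^\circ$. If $\rho$ is the density of the maximiser $\mu^\circ$ of $F(s^\circ,\cdot)$, then
$$\log P(u,T)=-I(\theta)n^2-\Big(K_H\int_0^\theta\rho^p\,dt+o(1)\Big)n^p .$$
If $H<1/2$, the integral is positive for every $\theta$. If $H>1/2$, it is positive exactly when $\theta>\theta_c$, and then also $I(\theta)>I_2(\theta)$.

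So for $\theta>\theta_c$ no formula of the type $Cn^ae^{-C'n^2}$ can hold.

**Theorem 4.** Let $H\in(0,1)$, $0<a<b$ and $f\in C[a,b]$. Let $I_f$ be the maximum of $\int f\,d\mu-\frac12\operatorname{Var}\int B\,d\mu$ over finite positive measures on $[a,b]$, and let $\rho$ be the density of the maximiser. Then
$$\log\mathbb P(B>nf\text{ on }[a,b])=-I_fn^2-\Big(K_H\int_a^b\rho^p\,dt+o(1)\Big)n^p .$$

For $f\equiv1$ and $H<1/2$, this replaces the two bounds of [7] by a limit. In that case $\rho$ is known explicitly [9].

We do not compute $K_H$. We also do not treat $T/u\to\infty$, or the range $u^{2-1/H}\ll T\ll u$ when $H<1/2$.

**Credit for methods.** Optimal measures for high minima come from [10, 11]. Orthant factors at contact points without mass appear in [11, 7], and contact intervals appear for busy periods in [12]. The normalisation in Section 4 is the Siegmund–Yakir device, as used in [13]. Section 5 combines subadditivity, as used for small-ball constants in [14], with averaging over a group, as in [15].

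## 2. Preliminaries

We use the standard Gaussian inequalities (Borell–TIS, Sudakov–Fernique, Khatri–Šidák), Prékopa's theorem, and the following two results.

* **Dieker–Yakir [13].** With $W(t)=\sqrt2B(t)-|t|^\alpha$, one has $\mathcal H=\mathbb E\big[\sup_{\mathbb R}e^W/\int_{\mathbb R}e^W\big]$.
* **Talagrand's small-ball bound** (see [16]). Let $X$ be centred Gaussian on $[0,\ell]$ with $\|X(t)-X(v)\|_2\le D|t-v|^r$, where $0<r\le1$. If $\ell(D/\varepsilon)^{1/r}\ge1$, then
$$\mathbb P(\operatorname{osc}X\le\varepsilon)\ge\exp\big(-C_r\ell(D/\varepsilon)^{1/r}\big).\tag{2}$$

**Reduction.** While $Q>0$, the running infimum of $B(t)-ct$ is constant. Hence $\inf_{[0,T]}Q>u$ if and only if a single starting time $s\le0$ works for all $t\in[0,T]$. Rescaling time by $u/c$ gives
$$P(u,T)=\mathbb P(E_{[0,\theta]}),\qquad E_A=\{\exists s>0:\ Z_s>nb_s\text{ on }A\}.$$
From now on $A$ is $[0,\theta]$ or $\{0,\theta\}$, and $U(s)=-B(-s)$.

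**Lemma 5.** Fix $C_0$ and put $n'=n-1/n$. For large $n$, all $\theta$ and all $D\subset(0,\infty)$,
$$\mathbb P(\exists s\in D:Z_s>nb_s\text{ on }A)\le n^{4/H}\sup_{s\in D}\mathbb P(Z_s>n'b_s\text{ on }A)+e^{-C_0n^2}.$$

*Proof.* By Borell–TIS, $\mathbb P(\sup_{s\ge S_0}U(s)/s>n)\le\frac12e^{-C_0n^2}$ for a large fixed $S_0$. Since $0\in A$, this disposes of $s\ge S_0$.

Cut $[0,S_0]$ into cells of length $n^{-3/H}$. Outside an event of probability $O(e^{-n^3})$, the function $U(s)-ns$ oscillates by at most $1/n$ on each cell. Choose a point of $D$ in each cell that meets $D$, and use $b_s\ge1$. ∎

**Duality.** Write $w$ for the total mass of $\mu$, and put
$$g_{s,\mu}(t)=\operatorname{Cov}\Big(Z_s(t),\int Z_s\,d\mu\Big)-b_s(t)=\tfrac12\int\big[(t+s)^\alpha+(v+s)^\alpha-|t-v|^\alpha\big]\mu(dv)-b_s(t).$$
The covariance kernel of $Z_s$ is at least $s^\alpha/2$. By the spectral representation of fBm, it is strictly positive definite on signed measures. So $F(s,\cdot)$ has a unique maximiser on $A$, characterised by
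$$g_{s,\mu}\ge0\text{ on }A,\qquad g_{s,\mu}=0\text{ on }\operatorname{supp}\mu.\tag{3}$$
For any $\mu$ on $A$, with $g=g_{s,\mu}$, the Cameron–Martin formula gives
$$\mathbb P(Z_s>nb_s\text{ on }A)=e^{-n^2F(s,\mu)}\,\mathbb E\big[e^{-n\int(Z_s+ng)\,d\mu};\ Z_s+ng>0\text{ on }A\big].\tag{4}$$
In particular, this probability is at most $e^{-n^2\phi_A(s)}$. All of this holds for any continuous barrier in place of $b_s$.

## 3. The variational problem

The maximisers are unique and have locally bounded mass. By the envelope theorem, $\phi_A$ is therefore $C^1$, with
$$\phi_A'(s)=\partial_sF(s,\mu)=w\Big(1-H\int(v+s)^{\alpha-1}\mu(dv)\Big)\tag{5}$$
at the maximiser $\mu$. Since $\phi_A\ge\phi_0$, we have $w>0$, and $\phi_A\to\infty$ at $0$ and at $\infty$. A point $s$ is critical exactly when
$$H\int(v+s)^{\alpha-1}\mu(dv)=1.\tag{6}$$

**Lemma 6.** Let $H>1/2$, let $s$ be critical for $\phi_A$, let $\mu$ be the maximiser, and put $g=g_{s,\mu}$.

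(a) Both $0$ and $\theta$ are isolated points of $\operatorname{supp}\mu$.

(b) There is no $\mu$-null interval $(a,b)\subset(0,\theta)$ with $g\ge0$ on it and $g=g'=0$ at both ends.

*Proof.* (a) By (6),
$$g'(t)=H\int\big[(t+s)^{\alpha-1}-\operatorname{sgn}(t-v)|t-v|^{\alpha-1}-(v+s)^{\alpha-1}\big]\mu(dv).$$
The function $x^{\alpha-1}$ is strictly subadditive. If $\mu=w\delta_a$, then $g'(t)$ has the sign of $a-t$, so $g<0$ on $A\setminus\{a\}$, contrary to (3). This settles $A=\{0,\theta\}$.

For $A=[0,\theta]$, let $a=\min\operatorname{supp}\mu<\theta$. Subadditivity gives $g'(a)>0$. But $g'$ vanishes at every zero of $g$ in $(0,\theta)$. So $a=0$, and it is isolated in the support. By antisymmetry $\int g'\,d\mu=0$, whence $\mu\{\theta\}g'(\theta)=-\mu\{0\}g'(0)<0$. Thus $\theta$ is also an isolated point of the support.

(b) On $(a,b)$, with $y=1/(t+s)$,
$$g''(t)=H(\alpha-1)(t+s)^{\alpha-2}\Big[w-\int|1-(v+s)y|^{\alpha-2}\mu(dv)\Big].$$
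The bracket is strictly concave in $y$. So $g''$ has at most two zeros, and $\{g''>0\}$ is an interval. The conditions on $g$ force $g''>0$ near both ends, hence throughout. This contradicts $g'(a)=g'(b)$. ∎

**Lemma 7.** Let $H\ne1/2$. Then $\phi_A$ has exactly one critical point $\bar s$; it decreases before $\bar s$ and increases after it. Let $\mu$ be the maximiser at $\bar s$. For $s$ near $\bar s$ there is a positive measure $\mu_s$, differing from $\mu$ only at the point $0$, with $F(s,\mu_s)\ge\phi_A(\bar s)$.

*Proof.* Let $\bar s$ be any critical point. If $H<1/2$, then $F(\cdot,\mu)$ is strictly convex by (5), and we take $\mu_s=\mu$.

If $H>1/2$, take $\mu_s=\mu-s^{-\alpha}g_{s,\mu}(0)\delta_0$. It is positive near $\bar s$ by Lemma 6(a), and
$$F(s,\mu_s)=F(s,\mu)+g_{s,\mu}(0)^2/(2s^\alpha).$$
At $\bar s$ we have $g_{s,\mu}(0)=0$ and, by (6), $\partial_sg_{s,\mu}(0)=Hw\bar s^{\alpha-1}$. So the first derivative of $F(s,\mu_s)$ vanishes at $\bar s$, and the second equals
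$$H^2w^2\bar s^{\alpha-2}-H(\alpha-1)w\int(v+\bar s)^{\alpha-2}\mu(dv)\ \ge\ H(1-H)w^2\bar s^{\alpha-2}>0.\tag{7}$$

In both cases $\phi_A(s)\ge F(s,\mu_s)$, so every critical point is a strict local minimum. Two of them would have a local maximum between them, so there is only one. ∎

Let $H>1/2$. By Lemma 6(a) and (3), the two-point maximiser for $s$ near $s_*$ is $w_1\delta_0+w_2\delta_\theta$, and $\phi_2=q$ there. Moreover $q''(s_*)$ is bounded below as in (7). By the implicit function theorem, $s_*$ is smooth in $\theta$.

For $\sigma>0$ and $\tau\in[0,1]$, define
$$m=m(\sigma)=\frac{1+(1+\sigma)^\alpha-\sigma^\alpha-\alpha(1+\sigma)^{\alpha-1}}{1-(1+\sigma)^\alpha+\sigma^\alpha+\alpha\sigma^{\alpha-1}},$$
$$G_\sigma(\tau)=(m+1)\big((\tau+\sigma)^\alpha-\sigma^\alpha\big)-m\tau^\alpha+1-(1-\tau)^\alpha-\alpha\tau\big(m\sigma^{\alpha-1}+(1+\sigma)^{\alpha-1}\big),$$
$$\Lambda(\sigma)=\frac{(2-\alpha)m\sigma^\alpha+\big[\sigma^\alpha+(1+\sigma)^\alpha-1-\alpha\sigma(1+\sigma)^{\alpha-1}\big]}{\alpha\big(m\sigma^{\alpha-1}+(1+\sigma)^{\alpha-1}\big)} .$$
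Integrating the subadditivity inequality gives $x^\alpha-y^\alpha-\alpha y^{\alpha-1}(x-y)<|x-y|^\alpha$ for distinct $x,y>0$. This shows that the numerator and denominator of $m$, and the square bracket in $\Lambda$, are positive. So $m,\Lambda>0$.

**Lemma 8.** Let $H>1/2$. There is $\sigma_c\in(0,\infty)$ such that $G_\sigma\ge0$ on $[0,1]$ if and only if $\sigma\ge\sigma_c$. Define
$$\theta_c=1/\Lambda(\sigma_c).$$

(a) $G_\sigma(0)=G_\sigma(1)=0$, $G_\sigma'(0)>0>G_\sigma'(1)$, and $\partial_\sigma G_\sigma>0$ on $(0,1)$.

(b) As $\sigma\to\infty$, $m=1+O(\sigma^{\alpha-2})$ and $G_\sigma\to G_\infty:=1-\tau^\alpha-(1-\tau)^\alpha$ in $C^1$.

(c) $G_{\sigma_c}$ has exactly one zero $\tau_c$ in $(0,1)$.

(d) The map $\sigma(\theta)=s_*/\theta$ is a decreasing diffeomorphism of $(0,\infty)$ with $\sigma(\theta_c)=\sigma_c$. For the two-point maximiser at $s_*$,
$$g(\theta\tau)=\tfrac12w_2\theta^\alpha G_{\sigma(\theta)}(\tau),\qquad w_1/w_2=m(\sigma(\theta)).\tag{8}$$

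*Proof.* (a) Direct computation gives the boundary values, and
$$G_\sigma'(0)=\alpha\big(\sigma^{\alpha-1}+1-(1+\sigma)^{\alpha-1}\big)>0,\qquad G_\sigma'(1)=-mG_\sigma'(0).$$
So $\dot G=\partial_\sigma G_\sigma$ vanishes at $0$ and $1$, and $\dot G'(0)>0$. Also
$$\dot G''(\tau)=\alpha(\alpha-1)(2-\alpha)(\tau+\sigma)^{\alpha-3}\Big[-m'(\sigma)\int_0^\sigma\Big(\frac{\tau+\sigma}{\tau+x}\Big)^{3-\alpha}dx-(m+1)\Big].$$
The bracket is negative if $m'\ge0$, and decreasing in $\tau$ if $m'<0$. Thus $\dot G$ is convex on some $[0,\tau_1]$ and strictly concave on $[\tau_1,1]$. With the boundary data, this gives $\dot G>0$ on $(0,1)$.

(b) This follows from Taylor's formula. It shows that $G_\sigma\ge0$ for large $\sigma$.

As $\sigma\to0$, we have $m\sim\frac{2-\alpha}{\alpha}\sigma^{1-\alpha}$, and $G_\sigma(\tau)\to\tau^\alpha+1-(1-\tau)^\alpha-2\tau$. This limit is negative for small $\tau$. By the monotonicity in (a), $\sigma_c$ exists.

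(d) Use (6) to write the term $-t$ in $g(t)-g(0)$ as $-Ht\big(w_1s^{\alpha-1}+w_2(s+\theta)^{\alpha-1}\big)$. The equations $g(0)=g(\theta)=0$ then give (8). Dividing the equation $g(0)=0$ by (6) gives $\Lambda(\sigma(\theta))=1/\theta$.

Hence $\sigma'\ne0$, and the limits of $\sigma(\theta)$ at $0$ and $\infty$ cannot lie in $(0,\infty)$. Since $\Lambda(0+)=0$, the map is decreasing.

(c) If $G_{\sigma_c}$ had no interior zero, then (a) and $C^1$-continuity would keep $G_\sigma\ge0$ for slightly smaller $\sigma$. Two interior zeros are excluded by (8) and Lemma 6(b). ∎

**Lemma 9.** If $H>1/2$ and $\theta\le\theta_c$, then $\mu^\circ$ is supported on $\{0,\theta\}$. If $H<1/2$, or if $H>1/2$ and $\theta>\theta_c$, then $\mu^\circ$ has a nonzero density. In the last case $I>I_2$.

*Proof.* Write $s=s^\circ$, $\mu=\mu^\circ$, $g=g_{s,\mu}$. We first locate an interval in the support.

*Case $H>1/2$.* Conditions (3) and (6) characterise the optimal pair $(s,\mu)$ for either choice of $A$. So $\mu$ is supported on $\{0,\theta\}$ exactly when the two-point optimum has $g\ge0$ on $[0,\theta]$. By Lemma 8 this means $\theta\le\theta_c$.

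Let $\theta>\theta_c$. Uniqueness of the maximiser gives $I=\phi(s)>\phi_2(s)\ge I_2$. By Lemma 6, the nonempty set $\operatorname{supp}\mu\cap(0,\theta)$ is compact and has no gaps. It is not a single point $v$, since then $g(t)=-\frac12\mu\{v\}|t-v|^\alpha+O((t-v)^2)$ would be negative near $v$. So it is a nondegenerate interval.

*Case $H<1/2$.* For $v\in\operatorname{supp}\mu$, dominated convergence gives $g(t)/|t-v|^\alpha\to-\frac12\mu\{v\}$ as $t\to v$. So $\mu$ has no atoms, and there are support points $v_0<v_1$ with $v_1=\max\operatorname{supp}\mu$ and $v_1-v_0<s$. For $t\in(v_0,v_1)$ outside the support,
$$g''(t)=H(1-\alpha)\int\big(|t-v|^{\alpha-2}-(t+s)^{\alpha-2}\big)\mu(dv)>0,$$
because $|t-v|<t+s$. Thus $g$ would be negative in any gap, and $[v_0,v_1]\subset\operatorname{supp}\mu$.

*Regularity.* On an open interval $O\subset\operatorname{supp}\mu$ we have $g=0$, so $|\cdot|^\alpha*\mu$ is smooth on $O$. Away from the origin, the Fourier transform of $|x|^\alpha$ is $c_\alpha|\xi|^{-1-\alpha}$ with $c_\alpha\neq0$. Take $\chi\in C_c^\infty$ equal to $1$ near $0$, and let $\mathcal E$ have Fourier transform $c_\alpha^{-1}|\xi|^{1+\alpha}(1-\chi)$. Then $\mathcal E$ is smooth and rapidly decreasing away from $0$, and
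$$\mu=\mathcal E*(|\cdot|^\alpha*\mu)+\check\chi*\mu .$$
So $\mu$ is given by a smooth function on $O$. That function is nonzero because $O\subset\operatorname{supp}\mu$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

By passing to subsequences, assume $\theta\to\bar\theta\in[0,\theta_c]$ and $x_n:=n(\theta-\theta_c)\to\bar x\in[-\infty,\infty)$. Put $w=w_1+w_2$ and
$$\delta=\frac{\log n}{n},\qquad\varepsilon=n^{-1/H},\qquad\eta=n^{1-1/H}\log n\to0,\qquad \mathcal W=[s_*-\delta,s_*+\delta].$$
Eventually $N\ge1$, so $\delta\le\eta$ and $\theta^{1-\alpha}\delta\le\eta$. Below, $C$ and $c_i$ are positive constants independent of $n$.

**Step 1: estimates that are uniform as $\theta\to0$.** Let $V=\theta^{-H}B(\theta)$ and
$$\gamma(s)=\operatorname{Cov}(U(s),B(\theta))=\tfrac12\big((s+\theta)^\alpha-s^\alpha-\theta^\alpha\big).$$
Locally uniformly in $s>0$, $\gamma$ and its derivatives are $O(\theta)$. The covariance matrix $\hat\Sigma$ of $(U(s),V)$ has diagonal $(s^\alpha,1)$ and off-diagonal entry $\theta^{-H}\gamma=O(\theta^{1-H})$. So it converges, with all $s$-derivatives, to an invertible matrix, even if $\bar\theta=0$. With $\hat{\mathbf b}=(1+s,\theta^{1-H})^\top$,
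$$q=\tfrac12\hat{\mathbf b}^\top\hat\Sigma^{-1}\hat{\mathbf b},\qquad\hat\Sigma^{-1}\hat{\mathbf b}=(w,\theta^Hw_2)^\top,\qquad\det\Sigma=\theta^\alpha\det\hat\Sigma .$$
Hence $q$ and $w$ converge with all derivatives. The identity $w\gamma+w_2\theta^\alpha=\theta$ gives $w_i'(s)=O(\theta^{1-\alpha})$.

Since $\phi_0(s_*)\le\phi_2(s_*)\le q(1)$, we may assume that $s_*$ converges in $(0,\infty)$. By (6), (8) and Lemma 8(b), $w_i(s_*)\to\bar w_i>0$. Put $\bar w=\bar w_1+\bar w_2$. By (7), $q''(s_*)\to\bar q>0$. Therefore, uniformly on $\mathcal W$,
$$w_i(s)\to\bar w_i,\qquad\phi_2(s)=q(s)=I_2(\theta)+\tfrac12(\bar q+o(1))(s-s_*)^2,\qquad\det\Sigma(s)\sim\det\Sigma(s_*).\tag{9}$$

By Lemma 7, $\phi\ge\phi_2\ge I_2+c_0\delta^2$ outside $\mathcal W$. Lemma 5 and (4) show that those $s$ contribute $O(n^{4/H}e^{-n^2I_2-c_0\log^2n})$. This is negligible, since $\mathcal A(\theta)$ is bounded below. It remains to study
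$$E=\{\exists s\in\mathcal W:Z_s>nb_s\text{ on }[0,\theta]\}.$$

**Step 2: an exact representation.** For $s\in\mathcal W$, $h\in(\mathcal W-s)/\varepsilon$ and $\tau\in[0,1]$, put
$$\xi(h)=n\big(U(s+\varepsilon h)-U(s)-n\varepsilon h\big),\qquad\zeta(\tau)=n\big(Z_s(\theta\tau)-nb_s(\theta\tau)\big).$$
All suprema and integrals in $h$ are restricted to this range. For every $s\in\mathcal W$, we have $E=\{\max\xi+\min\zeta>0\}$. Multiply $1_E$ by
$$1=\int_{\mathcal W}\frac{e^{\bar wn(U(s)-ns)}}{\int_{\mathcal W}e^{\bar wn(U(r)-nr)}dr}\,ds,$$
take expectations, and for each $s$ condition on $(\zeta(0),\zeta(1))=y\in\mathbb R^2$. Writing $\xi^y,\zeta^y$ for the conditioned processes, we obtain
$$\mathbb P(E)=\int_{\mathcal W}\frac{n^{1/H}e^{-n^2q(s)}}{2\pi n^2\sqrt{\det\Sigma(s)}}\,\Pi(s)\,ds,\tag{10}$$
$$\Pi(s)=\int_{\mathbb R^2}e^{-\mathbf w(s)\cdot y-y^\top\Sigma^{-1}y/(2n^2)}\;\mathbb E\,\frac{1\{\max\xi^y+\min\zeta^y>0\}}{\int e^{\bar w\xi^y(h)}dh}\,dy.\tag{11}$$
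The conditioning is equivalent to
$$U(s)=n(1+s)+y_1/n,\qquad V=n\theta^{1-H}+(y_2-y_1)/N.$$
Also $0\le y^\top\Sigma^{-1}y/n^2\le C|y|^2/N^2$.

**Step 3: the process $\xi^y$.** Let $x=\varepsilon h$, so that $|x|\le2\delta$. The covariances of $U(s+x)-U(s)$ with $U(s)$ and $V$ are $O(|x|)$ and $O(\theta^{1-H}|x|)$ respectively. By Step 1, the same bounds hold for its regression coefficients. Consequently:

* $\xi^y-\xi^0$ is deterministic and bounded by $C\eta|y|$;
* the covariance of $\xi^0$ differs from that of fBm by $O(\eta^2|hh'|)$;
* $\operatorname{Var}(\xi^0(h)-\xi^0(h'))\le|h-h'|^\alpha$, since conditioning reduces variances.

For $y=0$, the conditional mean of $B(t)$ is $\frac n2\big(w|t+s|^\alpha-w_1|t|^\alpha-w_2|t-\theta|^\alpha\big)$ plus a constant. Using (5) and $q'(s)=O(\delta)$, we get
$$\mathbb E\xi^0(h)=-n^2\Big(\frac w2|x|^\alpha+\frac{q'(s)}wx+O(x^2)\Big)=-\frac w2|h|^\alpha+O(\eta|h|).\tag{12}$$
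Sudakov–Fernique and Borell–TIS now give, uniformly in $s\in\mathcal W$, $k\in\mathbb Z$ and $v\ge0$,
$$\mathbb P\Big(\sup_{[k,k+1]}\xi^0\ge v-c_1|k|^\alpha\Big)\le Ce^{-c_2(v+|k|^\alpha)}.\tag{13}$$

Let $M=\max\xi^0\ge0$ and $S=\int e^{\bar w\xi^0}$. By (13), $\mathbb P(M\ge v)\le Ce^{-c_2v}$, and the maximum is attained in $[k,k+1]$ with probability at most $Ce^{-c_2|k|^\alpha}$. On that event,
$$e^{\bar wM}/S\le\exp\big(\bar w\operatorname{osc}_{[k-1,k+2]}\xi^0\big).$$
By (12), the right side has fourth moment at most $Ce^{C|k|}$. Since $\alpha>1$, Cauchy–Schwarz and summation over $k$ show that $e^{\bar wM}/S$ is bounded in $L^2$. A second use of Cauchy–Schwarz gives
$$\mathbb E\big[1\{M\ge v\}/S\big]\le Ce^{-(\bar w+c_2/2)v},\qquad v\ge0.\tag{14}$$

Put $\underline y=\min(y_1,y_2)$. As $\min\zeta^y\le\underline y$, the event in (11) forces $M\ge-\underline y-C\eta|y|$. Moreover,
$$\mathbf w(s)\cdot y\ge\bar w\underline y+\min(\bar w_1,\bar w_2)|y_1-y_2|-o(1)|y|.$$
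With (14), this bounds the integrand of (11) by $Ce^{-c_3|y|}$, uniformly in $s\in\mathcal W$.

Now fix $z\in\mathbb R$ and take $s=s_*+z/n$. The range of $h$ exhausts $\mathbb R$. The process $\xi^0$ converges in law, locally uniformly, to $\xi_\infty(h)=B(h)-\bar w|h|^\alpha/2$. By (13), $(M,S)$ converges in law to the corresponding pair $(M_\infty,S_\infty)$. Also $1/S$ is bounded in $L^2$.

**Step 4: the process $\zeta^y$.** Fix $y$ and $z$. Gaussian regression gives
$$\zeta^y=N\beta+N^2\psi_s+l,$$
with the following three terms.

* $\beta$ is centred Gaussian, vanishes at $0$ and $1$, and has increment variances at most $|\tau-\tau'|^\alpha$. So its Hölder norm $\|\beta\|_r$ is tight for fixed $r\in(\frac12,H)$.
* $\psi_s$ is $\frac12\big(w(\tau+s/\theta)^\alpha-w_1\tau^\alpha-w_2(1-\tau)^\alpha\big)$ minus its chord over $[0,1]$. By (8) and (9), $\psi_s\to\frac12\bar w_2G_{\bar\sigma}$ in $C^1$, where $\bar\sigma=\lim\sigma(\theta)\in[\sigma_c,\infty]$.
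* $l$ is deterministic, with $l(0)=y_1$, $l(1)=y_2$ and $|l'|\le C|y|$. The last bound holds because the covariances of $B(\theta\tau)$ with $U(s)$ and $V$ have $\tau$-derivatives $O(\theta^H)$.

Let $d=\min(\tau,1-\tau)$. On any set where $\psi_s\ge c_4d$, we have for large $n$
$$\zeta^y\ge\underline y+\tfrac12c_4N^2d-N\|\beta\|_rd^r\ge\underline y-C\|\beta\|_r^{1/(1-r)}N^{(1-2r)/(1-r)}=\underline y-o_{\mathbb P}(1).\tag{15}$$
If $\bar\theta<\theta_c$, Lemma 8 shows that (15) applies on all of $[0,1]$. So $\min\zeta^y\to\underline y$ in probability.

If $\bar\theta=\theta_c$, then (15) applies outside a small closed interval $\Delta\subset(0,1)$ around $\tau_c$. Uniformly on $\Delta$, (8) and Taylor's formula give
$$n\psi_s=\tfrac12w_2(s_*)\Big[nG_{\sigma_c}+x_n\big(\sigma'(\theta_c)\,\partial_\sigma G_{\sigma_c}+o(1)\big)\Big]+z\,\partial_s\psi_{s_*}+o(1).$$
By Lemma 8, $\sigma'(\theta_c)\,\partial_\sigma G_{\sigma_c}<0$ on $\Delta$, and $G_{\sigma_c}\ge0$ vanishes there only at $\tau_c$. If $\bar x=-\infty$, it follows again that $\min\zeta^y\to\underline y$. If $\bar x$ is finite, then
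$$N^{-1}\min_\Delta\zeta^y=\beta(\tau_c)+d_1z-d_2\bar x+o_{\mathbb P}(1),$$
where $d_1\in\mathbb R$ and $d_2>0$ depend only on $H$.

The variable $\beta(\tau_c)$ converges in law to a centred normal variable $\beta_c$. It is nondegenerate, because the values of fBm at distinct nonzero times are linearly independent. Since the covariance of $B$ is locally Lipschitz, $\operatorname{Cov}(\beta(\tau_c),\xi^0(h))=O(n\varepsilon|h|)\to0$. So the convergence is joint, with $\beta_c$ independent of $\xi_\infty$. The limit of $\min\zeta^y$ is $\underline y$ on $\{\beta_c+d_1z>d_2\bar x\}$, and $-\infty$ almost surely on the complement.

**Step 5: conclusion.** Let $\omega(z)=\mathbb P(\beta_c+d_1z>d_2\bar x)$, with $\omega\equiv1$ if $\bar x=-\infty$. For almost every $y$, $\mathbb P(M_\infty=-\underline y)=0$. Steps 3 and 4, dominated convergence and the Dieker–Yakir formula give
$$\Pi(s_*+z/n)\to\omega(z)\,\mathbb E\Big[\frac1{S_\infty}\int_{\underline y>-M_\infty}e^{-\bar w_1y_1-\bar w_2y_2}dy\Big]=\frac{\omega(z)}{\bar w_1\bar w_2}\,\mathbb E\frac{e^{\bar wM_\infty}}{S_\infty}=\omega(z)\frac{\mathcal H(\bar w^2/2)^{1/\alpha}}{\bar w_1\bar w_2}.$$
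Since $\Pi$ is bounded on $\mathcal W$, (9) allows dominated convergence in (10). Finally,
$$\int e^{-\bar qz^2/2}\omega(z)\,dz=\sqrt{2\pi/\bar q}\;\Psi(\kappa\bar x),\qquad\kappa=\frac{d_2}{\sqrt{\operatorname{Var}\beta_c+d_1^2/q_c}},$$
where $q_c$ is the value of $q''(s_*)$ at $\theta_c$. This proves Theorem 1. ∎

**Proof of Corollary 2.** (a) Here $\theta\to0$ and $n\theta=O(1)$. At $s=s_*$ we have $1+s=ws^\alpha+w_2\gamma$, and (6) gives $1=Hws^{\alpha-1}+O(\theta)$. So $s_*=s_0+O(\theta)$ and $w=w_0+O(\theta)$. By Lemma 8(b),
$$w_1w_2=w_0^2/4+O(\theta+\theta^{4-2\alpha}).$$
The envelope theorem and (6) give
$$I_2'(\theta)=Hw_1w_2\big(s_*^{\alpha-1}+\theta^{\alpha-1}-(s_*+\theta)^{\alpha-1}\big)=\frac{\alpha w_0^2}8\big(\theta^{\alpha-1}-(\alpha-1)s_0^{\alpha-2}\theta\big)+o(\theta).$$
By Step 1, $q\to\phi_0$ with derivatives. Hence
$$I_2(\theta)=\phi_0(s_0)+\frac{w_0^2}8\theta^\alpha-\frac{\alpha(\alpha-1)}{16}w_0^2s_0^{\alpha-2}\theta^2+o(\theta^2).$$
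Also $\det\Sigma\sim(s_0\theta)^\alpha$. So the prefactor in Theorem 1, divided by that in (1), is asymptotic to $4/(\sqrt{2\pi}\,w_0N)$. Mills' ratio completes the proof.

(b) Replacing $\min\zeta^y$ by $\underline y$ in the proof of Theorem 1 shows that $\mathbb P(E_{\{0,\theta\}})\sim P(u,T)$. After rescaling, the event $\{Q(0)>u,Q(T)>u\}$ contains $E_{[0,\theta]}$. It is contained in $E_{\{0,\theta\}}\cup\{\operatorname{osc}_{[0,\theta]}B>n\}$. The last event has probability at most $Ce^{-c_5n^2/\theta^\alpha}$, which is negligible as $\theta\to0$. ∎

## 5. Fractional Brownian motion pressed against a wall

In this section $H\in(0,1)$ is arbitrary.

**Proposition 10.** There is $K_H\in(0,\infty)$ with the following property. For all $s_1,\theta>0$ and every finite positive measure $\mu$ on $[0,\theta]$ with density $\rho$,
$$\liminf_{n\to\infty}n^{-p}\log\mathbb E\big[e^{-n\int Z_{s_1}d\mu};\ Z_{s_1}>0\text{ on }[0,\theta]\big]\ge-K_H\int\rho^p,\tag{16}$$
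$$\limsup_{n\to\infty}n^{-p}\log\sup_{s\ge s_1,\ h\in C[0,\theta]}\mathbb E\big[e^{-n\int(Z_s+h)\rho\,dt};\ Z_s+h\ge0\text{ on }[0,\theta]\big]\le-K_H\int\rho^p.\tag{17}$$

*Proof.* For a measure $\nu$ on an interval or circle $\Delta$, put
$$\Gamma_{\Delta,\nu}(x)=e^{-\int_\Delta x\,d\nu}\,1\{x\ge0\text{ on }\Delta\}\in[0,1].$$
A function $f$ in place of $\nu$ stands for $f\,dt$. Let $h^M$ denote $h$ truncated to $[-M,M]$. Two properties are immediate.

* **Raising.** If $h\ge0$, then $\Gamma(x+h)\ge e^{-\int h\,d\nu}\Gamma(x)$.
* **Truncation.** If $\|x\|_\infty\le M$, then $\Gamma(x+h)\le\Gamma(x+h^M)$.

Put $L=n^p$ and $\mu_L(\cdot)=L\mu(\cdot/L)$, which has density $\rho(\cdot/L)$. Since $nL^{-H}=L$, self-similarity lets us replace $Z_s$ by $X=B-B(-Ls)$ on $[0,L\theta]$, and $n\mu$ by $\mu_L$.

**Step 1: a decomposition by scales.** Take an even, nonnegative, positive definite $\varphi\in C^2$ supported in $[-1,1]$. Normalise it so that $2\int_0^\infty r^{\alpha-1}(\varphi(0)-\varphi(1/r))\,dr=1$.

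Let $Y=Y_R$ be the centred stationary Gaussian process with covariance $\int_0^Rr^{\alpha-1}\varphi(t/r)\,dr$. Let $S_R$ be an independent centred Gaussian process with stationary increments and
$$\operatorname{Var}S_R(t)=2\int_R^\infty r^{\alpha-1}(\varphi(0)-\varphi(t/r))\,dr\le CR^{\alpha-2}t^2 .$$
The increment variances add up to $|t|^\alpha$, so we may take $B=Y-Y(0)+S_R$.

The restrictions of $Y$ to sets at mutual distance at least $R$ are independent. For fixed $R$, Borell–TIS gives
$$\mathbb P\Big(\sup_{[0,\ell]}|Y|>M\Big)\le C(\ell+1)e^{-M^2/C}.$$
For $M$ of order $\ell^{1/2+H/8}$, this is superexponentially small in $\ell$.

**Step 2: the constant.** For $0\le f\in L^1[0,\ell]$, put
$$z_R(\ell,f)=\sup_{h\in C[0,\ell]}\mathbb E\,\Gamma_{[0,\ell],f}(Y_R+h).$$
For a constant $\lambda>0$, $z_R(\ell,\lambda)$ is nonincreasing in $\ell$. By independence, $z_R(\ell+\ell'+R,\lambda)\le z_R(\ell,\lambda)z_R(\ell',\lambda)$. Hence
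$$k(R,\lambda):=\lim_{\ell\to\infty}\frac{-\log z_R(\ell,\lambda)}\ell=\sup_\ell\frac{-\log z_R(\ell,\lambda)}{\ell+R}$$
exists. It is nondecreasing in $R$, because increasing $R$ adds an independent process, which can be absorbed into $h$.

Since $Y_R$ has the law of $a^{-H}Y_{aR}(a\,\cdot)$, the choice $a=\lambda^p$ gives $k(R,\lambda)=\lambda^pk(\lambda^pR,1)$. Define
$$K_H=\lim_{R\to\infty}k(R,1),\qquad\text{so that}\quad k(R,\lambda)\uparrow K_H\lambda^p.\tag{18}$$

To see that $K_H>0$, note that $\Gamma_{[0,1],1}(x)\le e^{-|\int_0^1x|}$ and that $\int_0^1Y$ is a nondegenerate normal variable. So $z_R(1,1)<1$.

To see that $K_H<\infty$, take $h\equiv2$. For $\ell\ge1$, Khatri–Šidák and (2) give
$$z_R(\ell,1)\ge e^{-4\ell}\,\mathbb P\big(\operatorname{osc}_{[0,\ell]}Y\le1,\ |Y(0)|\le1\big)\ge e^{-(4+C_H)\ell}\,\mathbb P(|Y(0)|\le1),$$
with $C_H$ independent of $R$.

**Step 3: proof of (17).** Fix $R$ and $\ell$. By truncation, for every $M$,
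$$z_R(\ell,f)\le e^{2M\|f-\lambda\|_1}z_R(\ell,\lambda)+\mathbb P\Big(\sup_{[0,\ell]}|Y|>M\Big).$$
So $\limsup z_R(\ell,f)\le z_R(\ell,\lambda)$ as $f\to\lambda$ in $L^1$.

Consider the blocks $j(\ell+R)+[0,\ell]$, for $j\geq0$ with $(j+1)(\ell+R)\le L\theta$. Let $f_j$ be $\rho(\cdot/L)$ on the $j$-th block, translated to $[0,\ell]$. If $Ls_1>R$, then $X-Y=S_R-S_R(-Ls)-Y(-Ls)$ is independent of $Y|_{[0,\infty)}$. Conditioning on it bounds the supremum in (17) by $\prod_jz_R(\ell,f_j)$.

Let $j(t)=\lfloor Lt/(\ell+R)\rfloor$. At every Lebesgue point $t$ of $\rho$, we have $f_{j(t)}\to\rho(t)$ in $L^1[0,\ell]$. Writing the sum over $j$ as an integral in $t$, Fatou's lemma gives
$$\liminf_{L\to\infty}\frac1L\sum_j\big(-\log z_R(\ell,f_j)\big)\ge\int_{\{\rho>0\}}\frac{-\log z_R(\ell,\rho(t))}{\ell+R}\,dt .$$
Let $\ell\to\infty$ and then $R\to\infty$, using Fatou's lemma and (18). This proves (17).

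**Step 4: constant shifts are almost optimal.** Fix $R$ and $\lambda>0$, and put $M=\ell^{1/2+H/8}$. We claim that there is a number $a=a(\ell)\in[-M,M]$ such that, uniformly over measures $\nu$ on $[0,\ell]$ of mass at most $\lambda\ell$,
$$\mathbb E\,\Gamma_{[0,\ell],\nu}(Y+a)\ge e^{-k(R,\lambda)\ell-o(\ell)}.\tag{19}$$

Periodise the covariance of $Y$ with period $\ell+R$. By Poisson summation, this defines a stationary Gaussian process $\tilde Y$ on the circle $\mathbb T$ of length $\ell+R$. On every arc of length $\ell$, it has the law of $Y$. Put $\Theta(h,\nu)=\mathbb E\,\Gamma_{\mathbb T,\nu}(\tilde Y+h)$.

Choose $h$ attaining at least half of $z_R(\ell,\lambda)$. Choose a continuous $\tilde h\le M$ on $\mathbb T$ such that $\tilde h\ge h^M$ on $[0,\ell]$, $\tilde h=h^M$ on $[1,\ell-1]$, and $\tilde h=M$ off $(0,\ell)$. Truncation and raising give
$$\Theta(\tilde h,\lambda)\ge e^{-2\lambda M(R+2)}\Big(\tfrac12z_R(\ell,\lambda)-\mathbb P(\|\tilde Y\|_\infty>M)\Big)=e^{-k(R,\lambda)\ell-o(\ell)}.$$

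The function $\Theta(\cdot,\lambda)$ is rotation invariant. It is log-concave by Prékopa's theorem, and upper semicontinuous in the uniform norm by Fatou's lemma. So averaging $\tilde h$ over equally spaced rotations does not decrease it. These averages converge uniformly to the mean value $a$ of $\tilde h$. Hence $\Theta(a,\lambda)\ge\Theta(\tilde h,\lambda)$.

Finally, enlarge $\nu$ to a measure $\nu'$ on $\mathbb T$ of mass $\lambda(\ell+R)$. The average of all rotations of $\nu'$ is $\lambda\,dt$. By Jensen's inequality and stationarity,
$$\Theta(a,\lambda)\le\Theta(a,\nu')\le\mathbb E\,\Gamma_{[0,\ell],\nu}(Y+a).$$
This proves (19).

**Step 5: proof of (16).** Choose points $t_0<\dots<t_d$ with $-s_1<t_0<0$ and $\theta<t_d<\theta+1$, such that $\mu([t_i-x,t_i+x])=O(x)$ for each $i$. Almost every point has this property. Take
$$\lambda_i>\mu([t_{i-1},t_i])/(t_i-t_{i-1}),\qquad\Delta_i=[Lt_{i-1}+R,\,Lt_i-R].$$
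By (19) and (18), there are constants $|a_i|\le M:=CL^{1/2+H/8}$ such that the independent variables $\Gamma_i=\Gamma_{\Delta_i,\mu_L}(Y+a_i)$ satisfy
$$\mathbb E\Gamma_i\ge\exp\big(-K_H\lambda_i^p(t_i-t_{i-1})L-o(L)\big).$$

Fix $\varepsilon>0$. Choose a smooth function $h$ that vanishes to the left of $Lt_0-2L^{1/4}$ and satisfies:

* $h=M+3\varepsilon$ within distance $L^{1/4}$ of each $Lt_j$;
* $a_i+3\varepsilon\le h\le M+3\varepsilon$ on $\Delta_i$;
* $h=a_i+3\varepsilon$ at points of $\Delta_i$ farther than $2L^{1/4}$ from all $Lt_j$.

We take $h$ to be a sum of boundedly many rescaled copies of one smooth step, each of height $O(M)$ and width $L^{1/4}$. A smooth step $h_0$ lies in the Cameron–Martin space of fBm, since $\int|\xi|^{\alpha-1}|\widehat{h_0'}(\xi)|^2d\xi<\infty$. By self-similarity, the Cameron–Martin norm of $h$ satisfies
$$\|h\|^2\le CM^2L^{-H/2}=o(L).$$

Let
$$\Omega=\big\{|Y(-Ls_1)|\le\varepsilon,\ \operatorname{osc}_{[-Ls_1,Lt_d]}S_R\le\varepsilon\big\}.$$
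For large $L$, this event is independent of $Y|_{[Lt_0,Lt_d]}$. By (2), $\mathbb P(\Omega)\ge\exp(-CLR^{H-1}/\varepsilon-o(L))$, with $C$ independent of $R$ and $\varepsilon$. On $\Omega$ we have $|X-Y|\le2\varepsilon$ on $[Lt_0,Lt_d]$.

Write $\Gamma^+$ for $\Gamma_{[0,L\theta],\mu_L}$ with a strict inequality in the indicator. The $2L^{1/4}$-neighbourhoods of the points $Lt_j$ have $\mu_L$-mass $O(L^{1/4})$. So on $\Omega\cap\{\sup_{[Lt_0,Lt_d]}|Y|\le M\}$,
$$\Gamma^+(X+h)\ge\exp\big(-5\varepsilon L\mu([0,\theta])-CML^{1/4}\big)\prod_i\Gamma_i .$$
Here $ML^{1/4}=o(L)$, and $\mathbb P(\sup|Y|>M)$ is superexponentially small. Taking expectations,
$$\liminf_{L\to\infty}\frac{\log\mathbb E\Gamma^+(X+h)}L\ge-5\varepsilon\mu([0,\theta])-\frac{CR^{H-1}}\varepsilon-K_H\sum_i\lambda_i^p(t_i-t_{i-1}).\tag{20}$$

For every $r>1$, the Cameron–Martin formula and Hölder's inequality give
$$\mathbb E\Gamma^+(X+h)\le\big(\mathbb E\Gamma^+(X)\big)^{1/r}e^{\|h\|^2/(2(r-1))}.$$
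Since $\|h\|^2=o(L)$, letting $r\downarrow1$ shows that (20) also holds for $\mathbb E\Gamma^+(X)$.

Now let $R\to\infty$, then $\varepsilon\to0$, then $\lambda_i\downarrow\mu([t_{i-1},t_i])/(t_i-t_{i-1})$. Finally let the mesh of the partition tend to $0$. The step functions formed by these ratios converge to $\rho$ almost everywhere, by Lebesgue's differentiation theorem. They are bounded in $L^1$, so their $p$-th powers are uniformly integrable. Hence the sum in (20) tends to $\int\rho^p$, which proves (16). ∎

## 6. Proofs of Theorems 3 and 4

**Theorem 4.** The process $B(a+\cdot)$ on $[0,b-a]$ has the law of $Z_a$. Apply (4) to the barrier $f(a+\cdot)$ and its maximiser $\mu$. By (3), $g\ge0$ and $\int g\,d\mu=0$. So the expectation in (4) is at least the one in (16). Since $\mu\ge\rho\,dt$, it is at most the supremum in (17). ∎

**Theorem 3.** Uniqueness of $s^\circ$ is Lemma 7, and the assertions about positivity are Lemma 9.

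For the lower bound, use $P(u,T)\ge\mathbb P(Z_{s^\circ}>nb_{s^\circ}\text{ on }[0,\theta])$ and Theorem 4.

For the upper bound, apply Lemma 5. The factor $n^{4/H}$ and the change from $n$ to $n'$ alter the logarithm by $O(\log n)$. So it suffices to bound $\mathbb P(Z_s>nb_s\text{ on }[0,\theta])$ uniformly in $s$.

For $s$ in a small fixed neighbourhood of $s^\circ$, use (4) with the measure $\mu_s$ of Lemma 7. It satisfies $F(s,\mu_s)\ge I(\theta)$ and $\mu_s\ge\rho\,dt$. By (17), the probability is at most
$$\exp\Big(-I(\theta)n^2-\Big(K_H\int\rho^p-o(1)\Big)n^p\Big),$$
uniformly in that neighbourhood. Outside it, Lemma 7 gives $\phi\ge I(\theta)+c_6$ for some $c_6>0$, and the bound $e^{-n^2\phi(s)}$ suffices. ∎
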